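\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\tg}{\tilde g}
\newcommand{\bb}{\mathbf b}
\newcommand{\sm}{\mathsf m}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wick}[1]{{:}#1{:}}

\title{A short proof of the torus scaling limits and the plateau\\
for the critical weakly coupled $|\varphi|^4$ model in $d\ge4$}
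\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Park determined the critical two-point function, its plateau and the torus scaling
limits of the weakly coupled $n$-component $|\varphi|^4$ model in $d\ge4$, using a
renormalisation group map built in a separate paper. We give a self-contained proof
of these results. Polymers carry a halo and are coarse-grained through dominating
sets, so that only single blocks need to be renormalised and one multilinear bound
controls everything else. The same argument treats the upper critical dimension and
the dimensions above it. It applies to the interaction $(-\Delta)^{1-\eta/2}$ for all
$\eta\in[0,2)$, where the earlier proof needs $\eta<1/2$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The subject of this paper is finite-size scaling for the $|\varphi|^4$ model at and
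above its upper critical dimension. On a large torus the critical field has two
parts. The non-constant Fourier modes are asymptotically Gaussian. The constant mode
is confined only by the quartic term, so it is much larger and has a non-Gaussian
law. It is responsible for a plateau in the two-point function.

In $d=4$, the infinite-volume theory was analysed with the renormalisation group (RG)
in \cite{GK,BBS14,ST}. For $d>4$ and $n\le2$ there is a lace expansion \cite{BHH}, and
a recent random walk method gives near-critical bounds more simply \cite{DMPS}. The
Ising plateau for $d>4$ is treated in \cite{LPS}, and the non-Gaussian limit for the
hierarchical model in \cite{MPS}. The sharp statements for the Euclidean model, with
arbitrary $n$ and including $d=4$, are due to Park \cite{P1}. That proof, the only one
we know of, rests on the RG map of \cite{P2}, which extends the Brydges--Slade map
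\cite{BS}.

We reprove the four main theorems of \cite{P1} without using any RG result from the
literature. Apart from elementary Gaussian, complex and Fourier analysis, we quote
only the Schauder--Tychonoff theorem, the Stieltjes representation
\eqref{eq:stieltjes} and the Fourier transform of the Riesz kernel.

\subsection{Definition of the model}

Fix $d\ge4$, $n\ge1$ and $\eta\in[0,2)$, and put $\beta=1-\eta/2$. We call
$(d,\eta)=(4,0)$ the \emph{marginal case}. In all other cases $d>4\beta$. Let
$\Lambda_N=\Z^d/L^N\Z^d$, with points represented by $|x|_\infty\le L^N/2$. The operator
$(-\Delta)^\beta$ is the Fourier multiplier $\lambda(p)^\beta$, where
$\lambda(p)=2\sum_i(1-\cos p_i)$.

\begin{definition}
For $g>0$ and $\nu\in\R$, $\langle\cdot\rangle_{g,\nu,N}$ is the expectation for the
probability measure on $(\R^n)^{\Lambda_N}$ with density proportional to $e^{-H}$, where
\[
H(\vp)=\tfrac12(\vp,(-\Delta)^\beta\vp)
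+\sum_x\big(\tfrac12\nu|\vp_x|^2+\tfrac14g|\vp_x|^4\big).
\]
\end{definition}

\subsection{Limiting scales and measures}

As in \cite{P1}, set
\[
\mathsf a_N=L^{-dN/2},\qquad
\mathsf b_N=\begin{cases}N^{1/4}L^{-N}&\text{(marginal case)}\\
g^{-1/4}L^{-dN/4}&\text{(otherwise),}\end{cases}
\qquad \mathsf c_N=L^{-(d-2+\eta)N/2}.
\]
Let $Y\in\R^n$ have density proportional to $e^{-|y|^4/4}$, and let
$\gamma=\Gamma(\frac d2-\beta)/(4^\beta\pi^{d/2}\Gamma(\beta))$. For
$f\in C^\infty(\T^d;\R^n)$ put $f_N(x)=L^{-dN}f(L^{-N}x)$. On either torus, $f^\perp$
denotes $f$ minus its average.

\subsection{Two-point function and plateau}

\begin{theorem}\label{thm:2pt}
Let $L$ be large and then $g>0$ small. There is $\nu_c=O(g)$ such that
$\mathbb C_x=\lim_{N\to\infty}\langle\vp^{(1)}_0\vp^{(1)}_x\rangle_{g,\nu_c,N}$ exists for
all $x\in\Z^d$, and
\[
\mathbb C_x\sim c_1|x|^{-(d-2+\eta)}\qquad(|x|\to\infty).
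\]
Here $c_1=\gamma+O(g)$ if $\eta=0$, and $c_1=\gamma$ if $\eta>0$.
\end{theorem}

The next three theorems have the same hypotheses and the same $\nu_c$.

\begin{theorem}\label{thm:plateau}
As $|x|\to\infty$, uniformly in $N$ such that $x\in\Lambda_N$,
\[
\langle\vp^{(1)}_0\vp^{(1)}_x\rangle_{g,\nu_c,N}
=\Big(\mathbb C_x+c_2\frac{\E|Y|^2}{n}\mathsf b_N^2\Big)(1+o(1)).
\]
In the marginal case $c_2=\frac{c_1}{\gamma}\sqrt{2\log L}\,\frac{\sqrt{n+8}}{4\pi}$.
Otherwise $c_2=1+O(g)$.
\end{theorem}

\begin{remark}
The marginal constant printed in \cite{P1} is $\sqrt{n+8}/4\pi$. Our proof gives two
further factors, which we believe were omitted there. The factor $\sqrt{2\log L}$
appears because the bubble diagram $(\log m^{-2})/16\pi^2$ (see \cite{BBS14}) is cut off
at $m^{-2}=L^{2N}$. The factor $c_1/\gamma$ is the field strength renormalisation. Both
can be read from \eqref{eq:ginv}.
\end{remark}

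\subsection{Near-critical limits}

\begin{theorem}\label{thm:WN}
There are sequences $\nu_k\to\nu_c$ and $m_k^2\downarrow0$ such that, for every $k$ and
every $f\in C^\infty(\T^d;\R^n)$,
\[
\lim_{N\to\infty}\langle e^{(\vp,f_N)/\mathsf a_N}\rangle_{g,\nu_k,N}=e^{(f,f)/2m_k^2}.
\]
\end{theorem}

\subsection{Torus scaling limits at the critical point}

\begin{theorem}\label{thm:NG}
For every $f\in C^\infty(\T^d;\R^n)$,
\begin{align*}
\text{\rm(i)}\quad&\lim_{N\to\infty}\langle e^{(\vp,f_N)/\mathsf b_N}\rangle_{g,\nu_c,N}
=\E\exp\Big(c_2^{1/2}\,Y\cdot\int_{\T^d}f\Big),\\
\text{\rm(ii)}\quad&\lim_{N\to\infty}\langle e^{(\vp,f_N^\perp)/\mathsf c_N}\rangle_{g,\nu_c,N}
=\exp\Big(\frac{c_1}{2\gamma}\big(f^\perp,(-\Delta)^{-\beta}f^\perp\big)\Big).
\end{align*}
\end{theorem}

In the notation of \cite{P1}, $c_3=c_2^{-2}$ and $c_4=\gamma/c_1$. As there, uniqueness of
$\nu_c$ is not asserted.

\subsection{Outline of the method}

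We integrate out one length scale at a time and write the result as a gas of polymers
in a local potential. Four choices shorten the argument.
\begin{enumerate}
\item A polymer occupies its neighbouring blocks as well as its own. It can therefore
be replaced at the next scale by a dominating subset of at most half its size. Only
single blocks then need renormalising, and Lemma~\ref{lem:multi} bounds all other terms,
with or without observables.
\item Activities are holomorphic in a strip and are measured in a weighted supremum
norm. One norm and one explicit regulator control both small and large fields.
\item We Wick order with respect to the covariance that has not yet been integrated,
and our fluctuation covariances annihilate cubic polynomials. The marginal flow then
follows from Wick's theorem. No second-order term is carried in the Boltzmann factor.
\item The critical point comes from a topological fixed point theorem, so the RG map
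is never differentiated in the couplings.
\end{enumerate}

Many ingredients are borrowed. Finite-range polymer expansions, localisation,
summation by parts and observable fields come from \cite{Bry,BS,BBS19,ST}. Analyticity
in a strip is from \cite{GK}. Sending a small polymer to a single block is an idea we
take from \cite{ABKM}, the closest precursor of item~1. This form of Wick ordering is
familiar from flow equations \cite{Sal}. The decaying regulator, the derivative
counterterms and the final integral over the constant mode follow \cite{MPS,P1,P2}.
Fixing the linear observable term by a global identity has precedents in
\cite{BBS15,P1}. Section~\ref{sec:frd} combines ideas of \cite{B13,Mit} with the Neumann
series of \cite{P1}.

\subsection{Notation}

The constants $c,C$ and those in $\lesssim$ depend only on $d,n,\eta$. The constants in
$C_L$ and $O_L$ may also depend on $L$. We choose $L$ large, then two constants
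$\Omega_0\ll\Omega$ large, and finally $g$ small. In $O(g)$ the constant may depend on
$L$ and $\Omega$.

We write $\nabla^\alpha$ for forward differences, $\partial^\alpha$ for products of the
central differences $\partial_if(x)=\frac12(f(x+e_i)-f(x-e_i))$, and $D$ for derivatives
in the field. For a density $V_x$, put $V(X)=\sum_{x\in X}V_x$. Gaussian fields are real and
centred, with $n$ independent components. Finally, $\bar d=\lfloor d/2\rfloor$.

\section{Gaussian integrals and effective potentials}

\subsection{Counterterms and covariance decomposition}

Let $a=(a_\alpha)$ be real numbers indexed by the multi-indices with $|\alpha|$ even and
$|\alpha|\le\bar d$. For $m^2\in[0,1]$ put
\begin{equation}\label{eq:L}
\cL=(-\Delta)^\beta+m^2-\sum_{\alpha\ne0}a_\alpha\partial^\alpha,
\end{equation}
with symbol $\cL(p)$. If $\eta=0$, then $\cL(p)=m^2+p\cdot Mp+O(|p|^4)$ for a symmetric
matrix $M=1+O(|a|)$. The following is proved in Section~\ref{sec:frd}.

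\begin{proposition}\label{prop:frd}
For small $a$ there are translation invariant covariances $\Gamma_j$, $j\ge1$, on $\Z^d$,
continuous in $a$, with these properties.
\begin{enumerate}
\item[\rm(i)] $\Gamma_j(x)=0$ for $|x|_\infty>L^{j+1}/100$, and convolution with $\Gamma_j$
annihilates polynomials of degree at most $3$.
\item[\rm(ii)] Put $G_j=\sum_{i\ge j}\Gamma_i$. For $p\ne0$, $\hat G_1(p)=1/\cL(p)$ and
\[
\hat G_j(p)\le C_L(|p|^{2\beta}+m^2)^{-1}(1+L^j|p|)^{-6d}.
\]
\end{enumerate}
\end{proposition}

With $\ell_j^2=L^{-dj}/(L^{-2\beta j}+m^2)$, part (ii) gives
\begin{equation}\label{eq:var}
\int|p|^k\hat G_j(p)\,dp\le C_L\ell_j^2L^{-kj}\qquad(0\le k\le4d).
\end{equation}
The same holds for the Riemann sum over the nonzero momenta of $\Lambda_N$, $N>j$.

Let $\zeta_j$ be independent Gaussian fields with covariances $\Gamma_j$, periodised on a
torus. Let $\E_j$ be convolution with the Gaussian measure of covariance $G_j$ on $\Z^d$.
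Wick ordering $\wick{\,\cdot\,}_j$ is the inverse of $\E_j$ on polynomials. Thus
$\E\,\wick p_j(\vp+\zeta_j)=\wick p_{j+1}(\vp)$.

\subsection{Scales and effective potentials}

We use only the masses $m^2=L^{-2\beta k}$ with $k\in\{1,2,\dots,\infty\}$. In the marginal
case put $J=k$ and $\delta=\frac1{32}$. Otherwise put $J=0$ and
$\delta=\min\{\frac1{32},\frac d4-\beta\}$. With $\bb=(n+8)\log L/8\pi^2$, define
\begin{equation}\label{eq:scales}
\tg_j=\frac g{1+\bb g(j\wedge J)},\quad
h_j=\tg_j^{-1/4}L^{-dj/4},\quad
\theta_j=\Omega_0\frac{\ell_j}{h_j},\quad
\ep_j=\Omega\,\tg_j^{1/4}L^{-\delta(j-J)_+}.
\end{equation}
The quartic energy of a cube of side $L^j$ is of order one when the field has size $h_j$.
In this unit the fluctuations have size at most $\theta_j$, and $\ep_j$ is a slowly varying
upper bound for $\theta_j$. Directly from the definitions,
\begin{equation}\label{eq:ratios}
\frac{\theta_j}{\ep_j}\le\frac{\Omega_0}{\Omega},\qquad
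L^{-d/4}\le\frac{h_{j+1}}{h_j}\le2L^{-d/4},\qquad
\tfrac12L^{-\delta}\le\frac{\ep_{j+1}}{\ep_j}\le1.
\end{equation}
Also $\ep_j\le\Omega g^{1/4}$ and $\ep_j\to0$.

The effective potential with couplings $(g_j,a_j)$ is $V_j=\wick{V^0}_j$, where
\begin{equation}\label{eq:V}
V^0_x=\tfrac14g_j(\vp_x\cdot\vp_x)^2
+\tfrac12\sum_\alpha a_{\alpha,j}\,\vp_x\cdot\partial^\alpha\vp_x.
\end{equation}
We call it \emph{admissible} if
\begin{equation}\label{eq:adm}
\tfrac12\tg_j\le g_j\le2\tg_j,\qquad
|a_{\alpha,j}|\le\bar a_{\alpha,j}:=\tg_j^{1/2}\ep_j^2L^{(|\alpha|-d/2)j}.
\end{equation}
We start with $g_1=g$ and take $a=a_1$ in \eqref{eq:L}. Then
$H=\frac12(\vp,\cL\vp)+V_1(\Lambda_N)+\text{const}$, provided that
\begin{equation}\label{eq:nu}
\nu=m^2+a_{0,1}-(n+2)gG_1(0).
\end{equation}

\subsection{Final integral}

On $\Lambda_N$ let $Z_1=e^{-V_1(\Lambda_N)}$, and let $Z_{j+1}(\vp)$ be a positive constant
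multiple of $\E Z_j(\vp+\zeta_j)$. We stop at $j=N-1$. Let $\xi$ be the Gaussian field with
symbol $\hat G_{N-1}(p)1_{p\neq0}$, and set
\[
\sm[F]=\int_{\R^n}e^{-\frac12m^2L^{dN}|y|^2}\,\E F(y+\xi)\,dy .
\]
Since $\hat\Gamma_j(0)=0$, the measure $e^{-\frac12(\vp,\cL\vp)}d\vp$ is proportional to the
distribution of $y+\xi+\sum_{j<N-1}\zeta_j$, with $y$ weighted as in $\sm$. Let
$f\in(\R^n)^{\Lambda_N}$, $u=\cL^{-1}f^\perp$ and $w_j=\sum_{i<j}\Gamma_i$. Translating
$\xi+\sum\zeta_j$ by $u$, or $\sum\zeta_j$ by $w_{N-1}f$, gives respectively
\begin{align}
\langle e^{(\vp,f)}\rangle_{g,\nu,N}
&=e^{\frac12(f,u)}\,\sm\big[e^{y\cdot\sum_xf(x)}Z_{N-1}(\vp+u)\big]\big/\sm[Z_{N-1}]
\label{eq:mgf1}\\
&=e^{\frac12(f,w_{N-1}f)}\,\sm\big[e^{(\vp,f)}Z_{N-1}(\vp+w_{N-1}f)\big]\big/\sm[Z_{N-1}].
\label{eq:mgf2}
\end{align}

\section{Polymer activities}

Fix nested partitions of $\Z^d$ into grids of cubes of side $L^j$, the \emph{$j$-blocks}.
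Up to any finite scale, two such choices differ by a translation. At scale $j\ge1$,
$\Lambda$ denotes $\Z^d$ or a torus $\Lambda_N$ with $N>j$. A \emph{polymer} $X$ is a finite
union of blocks, and $|X|$ is their number. Its \emph{halo} $X^+$ is the union of the
blocks at $\ell^\infty$-distance at most $1$ from $X$, so a block $b$ has $|b^+|=3^d$. A
nonempty polymer is \emph{connected} if it cannot be split into two nonempty polymers
with disjoint halos. At most $C^k$ connected polymers of size $k$ contain a given block.

On a torus we will represent $Z_j$ as
\begin{equation}\label{eq:gas}
Z_j(\vp)=\sum_{\{X_i\}}e^{-V_j(\Lambda\setminus\bigcup_iX_i^+,\,\vp)}\prod_iK_j(X_i,\vp).
\end{equation}
The sum is over sets, possibly empty, of connected $j$-polymers with disjoint halos. The
\emph{activity} $K_j(X,\vp)$ depends only on the field within distance $d$ of $X^+$.

\subsection{Norms and regulators}

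For a complex field $\vp$, a set $X$ and a $j$-block $b$, define
\begin{gather*}
\|\vp\|_{j,X}=h_j^{-1}\max_{|\alpha|\le d}\ \max_{\operatorname{dist}_\infty(x,X)\le d}
L^{j|\alpha|}|\nabla^\alpha\vp_x|,\\
\mu_b=h_j^{-2}L^{-dj}\sum_{x\in b}|\vp_x|^2,\qquad
\rho_b=h_j^{-2}\max_{|\alpha|=d}\ \max_{\operatorname{dist}_\infty(x,b)\le d}
L^{2dj}|\nabla^\alpha\vp_x|^2 .
\end{gather*}
Both $\mu_b$ and $\rho_b$ are at most $\|\vp\|_{j,b}^2$. The \emph{regulator} is
$W_j(X,\vp)=\prod_{b\subset X}e^{-\mu_b+\rho_b}$.

Activities are holomorphic on the strip $\|\im\vp\|_{j,X^+}<1$. With $A_j=\ep_j^{-1/3}$ and
$k\le6$, put
\begin{equation}\label{eq:norm}
\|K\|_{j,k}=\sup_X\ \sup_{\|\im\vp\|_{j,X^+}<1}
\frac{A_j^{|X|-1}\,|K(X,\vp)|}{\omega_j(X^+,\vp)^k\,W_j(X^+,\vp)},
\qquad\omega_j(X,\vp)=1\wedge(\vartheta_j+\|\vp\|_{j,X}).
\end{equation}
We take $\vartheta_j=\ep_j$, except for the observables of Section~\ref{sec:obs}, where
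$\vartheta_j=\theta_j$.

From now on $b$ is a $j$-block, $B\supset b$ is a $(j+1)$-block, and
\[
t=\|\vp\|_{j,b^+},\qquad t'=\|\vp\|_{j+1,B^+},\qquad\text{so that}\quad t\le2L^{-d/4}t'.
\]
The symbols $h,\theta,\ep,A$ without an index refer to scale $j$.

Let $X$ be $b$ or $b^+$, let $\mathcal Q$ be the cube of sites within distance $d$ of $X$, and
let $x_0$ be its lowest corner. The Taylor terms of $\vp$ are
$\vp^{[k]}(x)=\sum_{|\alpha|=k}\binom{x-x_0}{\alpha}\nabla^\alpha\vp_{x_0}$. The differences of
$\vp-\sum_{i<k}\vp^{[i]}$ of order less than $k$ vanish at $x_0$. Summing along monotone
paths in $\mathcal Q$ therefore gives, for $k\le d$,
\begin{equation}\label{eq:taylor}
\|\vp^{[k]}\|_{j,X}+\Big\|\vp-\sum_{i<k}\vp^{[i]}\Big\|_{j,X}
\lesssim h^{-1}\max_{k\le|\alpha|\le d}L^{j|\alpha|}\max_{\mathcal Q}|\nabla^\alpha\vp|
\lesssim L^{-d/4-k}t'.
\end{equation}

Call $V$ \emph{stable at scale $j$} if $V_x=\frac14g'(\vp_x\cdot\vp_x)^2+Q_x$, where
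$g'/\tg_j\in[\frac18,8]$ and $Q_x$ is an even polynomial of degree at most $2$ with
$\sum_{x\in b}|Q_x|\le C_L\ep^2(\ep+\|\vp\|_{j,b})^2$. Admissible potentials are stable, by
\eqref{eq:var} and \eqref{eq:adm}.

\begin{lemma}\label{lem:reg}
We have $\|\vp\|_{j,b}^2\lesssim\mu_b+\rho_b$. Let $V$ be stable at scale $j$ and $V'$ at
scale $j+1$. Then the following hold on the strips of the respective scales.
\begin{enumerate}
\item[\rm(i)] $|e^{-V(b)}|\lesssim W_j(b)$.
\item[\rm(ii)] For every $j$-polymer $T\subset B$,
\[
|e^{-V'(B\setminus T)}|\prod_{b\subset T}e^{-\mu_b/4+3\rho_b}
\lesssim W_{j+1}(B)\,e^{-c\|\vp\|_{j+1,B}^2}.
\]
\item[\rm(iii)] For $T\in\{\emptyset,b^+\}$, any fixed $C'$ and large $L$,
$\ |e^{-V'(B^+\setminus T)}|\,e^{C't^2}\lesssim W_{j+1}(B^+)e^{-ct'^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:taylor} with $k=d$, $\vp$ differs from a polynomial $q$ of degree less than $d$ by
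$O(\rho_b^{1/2})$ in $\|\cdot\|_{j,b}$. Also $\|q\|^2_{j,b}\lesssim\mu_b(q)$. Indeed, after
rescaling $b$ to the unit cube, both sides converge as $L^j\to\infty$ to squared norms on one
finite-dimensional space. This proves the first claim.

If $|\im\vp_x|\le h_j$, then
$\operatorname{Re}(\vp_x\cdot\vp_x)^2\ge\frac12|\vp_x|^4-Ch_j^4$. Since
$\tg_jh_j^4=L^{-dj}$, every subset $X\subset b$ satisfies
\[
\operatorname{Re}V(X)\ge2h_j^{-2}L^{-dj}\sum_{x\in X}|\vp_x|^2-C-C_L\ep^2\|\vp\|_{j,b}^2 .
\]
This gives (i). For (ii), use the same bound at scale $j+1$ with $X=B\setminus T$. On $T$, the
sum $\frac14\sum\mu_b$ gives each $|\vp_x|^2$ at least $L^{d/2}/16\ge2$ times its weight in
$\mu_B$. Also $3\sum\rho_b\le12L^{-3d/2}\rho_B\le\rho_B/2$. So the left side of (ii) is at most
$C\exp(-2\mu_B+\rho_B/2+C_L\ep^2\|\vp\|^2_{j+1,B})$, and the first claim completes the proof.
For (iii), multiply (ii) over the blocks of $B^+$, and use
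$\sum_{b'\subset b^+}\mu_{b'}\le3^dt^2$ and $t\le2L^{-d/4}t'$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\Omega_0=\Omega_0(L)$ be large. Let $\xi$ be a stationary Gaussian field on $\Lambda$ with
symbol at most $\hat G_j$, and with no constant mode if $\Lambda$ is a torus. Then
$\E\exp(L^{2d}\|\xi\|_{j,b}^2/\theta^2)\le2$. For every $(j+1)$-polymer $U$,
$\E\prod_{b\subset U}\exp(\|\zeta_j\|^2_{j,b}/\theta^2)\le2^{|U|}$.
\end{lemma}

\begin{proof}
On an interval of length $R$ we have
$\max|f|\le\operatorname{avg}|f|+R\operatorname{avg}|\nabla f|$. Applying this in each
coordinate bounds $h^2\|\xi\|^2_{j,b}$ by a constant times an average of the variables
$|L^{j|\alpha|}\nabla^\alpha\xi_x|^2$ with $|\alpha|\le2d$. By \eqref{eq:var} these are squares
of Gaussians of variance $O_L(\ell_j^2)$, so Jensen's inequality gives the first bound.

For the second, sort the $j$-blocks into $L^d$ classes by their position within a
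$(j+1)$-block. The variables in one class are independent by Proposition~\ref{prop:frd}(i).
Now apply H\"older's inequality over the classes.
\end{proof}

\subsection{Localisation}

A \emph{block family} is a collection of functions $F(b,\vp)$ on $\Z^d$, each depending on
finitely many spins and holomorphic near $0$, that is real on real fields, $O(n)$-invariant
and covariant under block translations. Put
$|F|_j=\sup\{|F(b,\vp)|:t\le\ep_j\}$. The \emph{symbol} of $F$ is
\[
\hat F(k,k')=\tfrac12D^2F(b,0)(e^{k\cdot x}\mathbf e_1,e^{k'\cdot x}\mathbf e_1)
\Big/\sum_{x\in b}e^{(k+k')\cdot x},
\]
where $\mathbf e_1$ is the first unit vector of $\R^n$. It does not depend on $b$. Define the
density
\begin{equation}\label{eq:loc}
(\Loc F)_x=u+\sum_{|\alpha+\alpha'|\le\bar d}
u_{\alpha\alpha'}\,\partial^\alpha\vp_x\cdot\partial^{\alpha'}\vp_x+v(\vp_x\cdot\vp_x)^2
\end{equation}
as follows. The constant and quartic Taylor terms of $F(b,y)$ on constant fields $y$ are
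$L^{dj}u$ and $L^{dj}v(y\cdot y)^2$. The $u_{\alpha\alpha'}=u_{\alpha'\alpha}$ are the Taylor
coefficients of $\hat F$ in the variables $(\sinh k_i,\sinh k_i')$.

The map $\Loc$ is linear and fixes densities of the form \eqref{eq:loc}. It is unchanged if
$F$ is replaced by the family $B\mapsto\sum_{b\subset B}F(b)$. The symbol of $F-\Loc F$ is
$O((|k|+|k'|)^{\bar d+1})$. Hence the Hessian of $F-\Loc F$ at $0$ vanishes on pairs of
polynomial fields of total degree at most $\bar d$. Cauchy's estimates, applied to $\hat F$ on
$|k|,|k'|\le cL^{-j}$, give
\begin{equation}\label{eq:locbound}
|u|+(\ep h)^2L^{-|\alpha+\alpha'|j}|u_{\alpha\alpha'}|+(\ep h)^4|v|\lesssim L^{-dj}|F|_j .
\end{equation}

\begin{lemma}\label{lem:contract}
Let $F$ be a block family that is holomorphic on the strip $\|\im\vp\|_{j,b^+}<1$, with
$|F(b,\vp)|\lesssim(\ep+t)^6e^{Ct^2}$ there. Then
\[
|F(b,\vp)|\lesssim\big(L^{-d-1/2}+\ep^{-6}|\Loc F|_j\big)(\ep+t')^6e^{Ct^2}.
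\]
\end{lemma}

\begin{proof}
By \eqref{eq:locbound}, $|\Loc F(b,\vp)|\lesssim|\Loc F|_j(1+t/\ep)^4$ and
$|\Loc F|_j\lesssim\ep^6$. So it remains to bound $R=F-\Loc F$, which satisfies the same
hypothesis. It is even and vanishes at $0$. Let $R_2$ and $R_4$ be its Taylor terms.
Cauchy's estimate on $t\le\ep$ bounds them, as multilinear forms, by $C\ep^4$ and $C\ep^2$.

Insert \eqref{eq:taylor}. In $R_2$ only terms of total order at least $\bar d+1$ survive, and
$R_4$ vanishes on constants. Hence
\[
|R_2(\vp)|\lesssim\ep^4L^{-d/2-\bar d-1}t'^2,\qquad|R_4(\vp)|\lesssim\ep^2L^{-d-1}t'^4 .
\]
Finally, $|R-R_2-R_4|\lesssim t^6e^{Ct^2}\lesssim L^{-3d/2}t'^6e^{Ct^2}$. The first inequality
is the Schwarz lemma if $t\le\frac14$, and holds term by term otherwise.
\end{proof}

\section{RG map}

\subsection{Reblocking}

Write $\zeta=\zeta_j$. A \emph{piece} $\mathsf p$ has a \emph{core} and a \emph{territory},
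and is of one of two kinds:
\begin{itemize}
\item a connected $j$-polymer $X$, with core $X$ and territory $X^+$;
\item a bare block $[b]$, with core and territory $b$.
\end{itemize}
Let $F(\mathsf p,\vp,\zeta)$ depend only on the fields within distance $d$ of the territory,
and let $V'$ be stable at scale $j+1$. A family of pieces is \emph{compatible} if its
territories are disjoint. We denote their union by $T$, and the set of $j$-blocks in the
cores by $S$.

Link two blocks of $S$ if their centres are within $\ell^\infty$-distance $L^{j+1}/20$. A
subset of $S$ is \emph{dominating} if every other block of $S$ is linked to one of its
elements. Choose a dominating set of minimum size uniformly at random. Let $U$ be the union
of the $(j+1)$-blocks that meet it, and let $\pi(U|S)$ be the law of $U$. If $\pi(U|S)>0$ and
the cores are $X_1,\dots,X_r$, then
\begin{equation}\label{eq:geom}
T\text{ lies within distance }L^{j+1}/10\text{ of }U,\qquad
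|U|\le\sum_i\max\{1,|X_i|/2\}.
\end{equation}
For the second claim, note that each core lies in one component of the link graph. A
connected graph with at least two vertices is dominated by the smaller colour class of a
two-coloured spanning tree (Ore's observation \cite{Ore}).

For connected $U$, define
\begin{equation}\label{eq:Tr}
\mathcal T_r(F_1,\dots,F_r)(U)=\sum_{(\mathsf p_1,\dots,\mathsf p_r)\text{ compatible}}
\pi(U|S)\,e^{-V'(U^+\setminus T)}\,\E\prod_iF_i(\mathsf p_i),
\end{equation}
and put
\begin{equation}\label{eq:Kprime}
K'=\sum_{r\ge1}\frac1{r!}\mathcal T_r(F,\dots,F).
\end{equation}
For each $U$ these are finite sums.

\begin{lemma}\label{lem:alg}
On a torus, $\E\sum_{\{\mathsf p_i\}\text{ compatible}}e^{-V'(\Lambda\setminus T)}\prod_iF(\mathsf p_i)$
equals the right side of \eqref{eq:gas} at scale $j+1$, with $(V',K')$.
\end{lemma}

\begin{proof}
Insert $1=\sum_U\pi(U|S)$, and let $U_1,U_2,\dots$ be the connected components of $U$. They are
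at least $2L^{j+1}$ apart. By \eqref{eq:geom}, a family contributing to $U$ splits uniquely
into families near the $U_l$, at mutual distance more than $L^{j+1}$. Conversely, families
contributing to the separate $U_l$ are mutually compatible and unlinked. Minimum dominating
sets are chosen independently in different components of a graph, so $\pi$ factorises. The
expectation factorises by the finite range property.
\end{proof}

We write $F=\cO(\kappa\omega^k)$ if, for every piece with core $X$ and territory $T$, all real
$\zeta$ and $\|\im\vp\|_{j,T}\le\frac14$,
\[
|F(\mathsf p,\vp,\zeta)|\le\kappa\,C_L^{|X|}A^{1-|X|}\,\omega_j(T,\vp)^k
\prod_{b\subset T}\exp\big(-\tfrac14\mu_b+3\rho_b+\|\zeta\|_{j,b}^2/\theta^2\big).
\]
This definition leaves room. If $\|\psi\|_{j,b}\le1$, then
\begin{equation}\label{eq:room}
W_j(b,\vp+\zeta+\psi)\le\exp\big(6-\tfrac12\mu_b+2\rho_b+6\|\zeta\|_{j,b}^2\big).
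\end{equation}
By Lemma~\ref{lem:reg}, a factor $\exp(c\|\vp\|_{j,b}^2+\|\zeta\|_{j,b}^2/2\theta^2)$ per block
is thus available to absorb polynomials in $\|\vp\|$ and $\|\zeta\|/\theta$. Also
$\omega_j(T,\vp+\zeta)\le\omega_j(T,\vp)(1+\|\zeta\|_{j,T}/\theta)$. For instance,
$K(X,\vp+\zeta)=\cO(\|K\|_{j,k}\,\omega^k)$.

\begin{lemma}\label{lem:multi}
If $F_i=\cO(\kappa_i\omega^{k_i})$ and $k\le\min\{6,\sum k_i\}$, then
\[
\|\mathcal T_r(F_1,\dots,F_r)\|_{j+1,k}\le r!\,C_L^rA^{r-1}\prod_i\kappa_i .
\]
If $F_1$ vanishes on pieces whose core is one block, then
$\|\mathcal T_1F_1\|_{j+1,k}\le C_LA^{-1}\kappa_1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:reg}(ii) and~\ref{lem:gauss}, a term of \eqref{eq:Tr} is at most
\[
C_L^{|U|}\,\omega_{j+1}(U^+)^k\,W_{j+1}(U^+)\prod_i\kappa_iC_L^{|X_i|}A^{1-|X_i|}.
\]
Use $A_{j+1}\le C_LA$ and \eqref{eq:geom}. The contribution of the term to the norm is then at
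most $e^{-|U|}A^{r-1}\prod_i\kappa_iC_L^{|X_i|}A^{-n_i}$, where $n_i=0$ if $|X_i|=1$ and
$n_i=|X_i|/2$ otherwise. Each core lies in $U^+$, which contains at most $(3L)^d|U|$ blocks of
scale $j$. Since $A$ is large, the sum of $C_L^{|X_i|}A^{-n_i}$ over one piece is at most
$C_L|U|$. It is at most $C_L|U|/A$ if one-block cores are excluded. Finally,
$|U|^re^{-|U|}\le r!$.
\end{proof}

\subsection{Definition of the map}

Say that $(V,K)$ is in the \emph{domain} $\mathbb D_j$ if $V=\wick{V^0}_j$ is admissible, $K$ is
real, $O(n)$-invariant and covariant under block translations, and
\begin{equation}\label{eq:domain}
\|K\|_{j,6}\le\ep_j^2,\qquad|\Loc\E_jK|_j\le\ep_j^{33/4}.
\end{equation}
Under $\Loc$, $K$ means its restriction to single blocks, regarded as functions on $\Z^d$.
For such $(V,K)$ define
\[
\Sigma_x=\tfrac12\sum_y\operatorname{Cov}\big(V_x(\vp+\zeta),V_y(\vp+\zeta)\big),
\qquad p=\Loc(\E_jK+\E_{j+1}\Sigma).
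\]
Write $p$ as in \eqref{eq:loc}, and let
\[
\bar p_x=\sum(-1)^{|\alpha|}u_{\alpha\alpha'}\,\vp_x\cdot\partial^{\alpha+\alpha'}\vp_x
+v(\vp_x\cdot\vp_x)^2 .
\]
Odd orders cancel, since $u_{\alpha\alpha'}$ is symmetric. Set
\[
V'=\wick{V^0-\bar p}_{j+1},\qquad P=\wick{\bar p-p}_{j+1}.
\]
Then $V'$ is a potential of the form \eqref{eq:V} at scale $j+1$, with couplings that we call
$(g',a')$. The density $P$ has degree at most $2$. On a torus, $P(\Lambda)$ is constant by
summation by parts. Define $K'$ by \eqref{eq:Kprime}, with
\begin{equation}\label{eq:pieces}
F(X)=e^{P(X^+,\vp)}K(X,\vp+\zeta),\qquad
F([b])=e^{P(b,\vp)-V(b,\vp+\zeta)}-e^{-V'(b,\vp)}.
\end{equation}
If $Z$ is given by \eqref{eq:gas} with $(V,K)$, expand the product of
$e^{-V'(b)}+F([b])$ over the blocks outside the halos. Lemma~\ref{lem:alg} then shows that
\begin{equation}\label{eq:step}
e^{P(\Lambda)}\,\E Z(\vp+\zeta)\text{ is given by \eqref{eq:gas} with }(V',K').
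\end{equation}
The activity $K'$ inherits the symmetries of $K$. The formula for $K'(U)$ involves only pieces
with territory in $U^+$. So, starting from $K_1=0$, the single-block activities and the
potentials are the same on $\Z^d$ and on every torus with $N>j$. The potentials do not depend on
the choice of partitions.

\subsection{Bounds on the map}

\begin{proposition}\label{prop:step}
If $(V,K)\in\mathbb D_j$, then $K'$ satisfies \eqref{eq:domain} at scale $j+1$, and
\begin{equation}\label{eq:incr}
|g'-g_j|\le C_L\ep_j^4\,\tg_j,\qquad|a'_\alpha-a_{\alpha,j}|\le C_L\ep_j^4\,\bar a_{\alpha,j}.
\end{equation}
The contribution of $\Loc\E_jK$ to these increments is smaller by a factor $\ep_j^{1/4}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the potential.}
Let $\delta_1(b)=V(b,\vp+\zeta)-\E V(b,\vp+\zeta)$ and $\delta_2(b)=\wick p_{j+1}(b)$. With norms
taken on $b$, stability gives $\|DV(b,\vp)\|\le C_L(\ep+\|\vp\|)^3$. Hence
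\[
|\delta_1|\le C_L(\theta+\|\zeta\|)(\ep+\|\vp\|+\|\zeta\|)^3,\qquad
|\Sigma(B)|\le C_L\theta^2(\ep+t')^6 .
\]
By \eqref{eq:locbound} and \eqref{eq:domain}, each monomial of $p$ is then at most
$C_L\ep^8(\theta^2/\ep^2+\ep^{1/4})$ in $|\cdot|_j$, where the second summand comes from $K$. This
gives \eqref{eq:incr} and the last claim. It also shows that $V'$ is stable at scales $j$ and
$j+1$, that $|P(b)|\le C_L\ep^6(\ep+\|\vp\|)^2$ and $|\delta_2|\le C_L\ep^2(\ep+\|\vp\|)^6$, and that
\begin{equation}\label{eq:second}
|\Sigma(B)-\wick p_{j+1}(B)|\le C_L(\theta^2/\ep^2+\ep^{1/4})\,\ep^2(\ep+t')^6 .
\end{equation}

\emph{Step 2: the main terms of $K'$.}
We have $F([b])=e^{-V'(b)}(e^{-\delta_1-\delta_2}-1)$. For $s\in[0,1]$, the modulus of
$e^{-V'(b)-s(\delta_1+\delta_2)}$ is at most the larger of its values at $s=0$ and $s=1$. Both
values are controlled by Lemma~\ref{lem:reg}(i) and \eqref{eq:room}. So Taylor's formula gives
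\[
F([b])=e^{-V'(b)}\big(-\delta_1-\delta_2+\tfrac12\delta_1^2\big)+\cO(\ep^3\omega^6),\qquad
F(X)=K(X,\vp+\zeta)+\cO(\ep^3\omega^6).
\]
Let $F_1$ equal $-e^{-V'(b)}\delta_1(b)$ on bare blocks and $0$ on polymers. Then $F$ and $F_1$ are
$\cO(\ep\omega^3)$, and $F-F_1=\cO(\ep^2\omega^6)$. By Lemma~\ref{lem:multi}, each of the following has
norm $O_L(\ep^{7/3})$:
\begin{itemize}
\item the terms $r\ge3$ of \eqref{eq:Kprime}, which sum to $O_L(A^2\ep^3)$;
\item $\mathcal T_2(F,F)-\mathcal T_2(F_1,F_1)$, which is $O_L(A\ep^3)$;
\item the part of $\mathcal T_1F$ from polymers with $|X|\ge2$, which is $O_L(\ep^2/A)$.
\end{itemize}
In $\mathcal T_2(F_1,F_1)$, unlinked blocks are independent and contribute $0$, because
$\E\delta_1=0$. A linked pair is dominated by either of its blocks, each chosen with probability
$\frac12$. Together with the term $\frac12\E\delta_1^2$ of $\mathcal T_1F$, the linked pairs therefore
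give exactly $e^{-V'(B^+)}\Sigma(B)$.

Put $\bar K(b,\vp)=\E K(b,\vp+\zeta)$. We have shown that, up to an error $O_L(\ep^{7/3})$ in
$\|\cdot\|_{j+1,6}$, $K'$ is supported on single blocks and equals
\begin{equation}\label{eq:main}
\sum_{b\subset B}e^{-V'(B^+\setminus b^+)}\bar K(b)
+e^{-V'(B^+)}\big(\Sigma(B)-\wick p_{j+1}(B)\big).
\end{equation}

\emph{Step 3: the norm.}
Both $|K(b)|$ and $|\bar K(b)|$ are at most $C\ep^2(\ep+t)^6e^{Ct^2}$. Cauchy's estimate with
radius $\ep$ bounds $DK(b)$ by $C\ep(\ep+t)^6e^{Ct^2}$ on $\|\im\vp\|_{j,b^+}\le\frac12$. By
Lemma~\ref{lem:gauss}, it follows that $|\bar K-K|_j+|\E_jK-K|_j\lesssim\theta\ep^7$. Hence
$|\Loc\bar K|_j\lesssim\ep^8(\theta/\ep+\ep^{1/4})$.

Apply Lemma~\ref{lem:contract} to $\ep^{-2}\bar K$, and sum over the $L^d$ blocks $b\subset B$. Use
\eqref{eq:second} for the last term of \eqref{eq:main}, and Lemma~\ref{lem:reg}(iii) for the
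exponentials. The factor $e^{-ct'^2}$ absorbs the growth of $(\ep+t')^6$. Replacing $\ep_j$ by
$\ep_{j+1}$ costs $CL^{8\delta}\le CL^{1/4}$. We obtain
\[
\|K'\|_{j+1,6}\le\big(CL^{-1/4}+C_L(\Omega_0/\Omega+\ep^{1/4})\big)\,\ep_{j+1}^2\le\ep_{j+1}^2 .
\]

\emph{Step 4: the local part.}
Apply $\E_{j+1}$ to $K'(B)$ and take $t'\le\ep_{j+1}$. By Lemma~\ref{lem:gauss}, the error in
Step~2 contributes $O_L(\ep^{7/3+6})$. The exponentials in \eqref{eq:main} differ from $1$ by at most
$C_L(\ep+t')^4e^{Ct'^2}$, so replacing them by $1$ costs $O_L(\ep^{12})$. What remains is
\[
\sum_{b\subset B}\E_jK(b)+\E_{j+1}\Sigma(B)-p(B),
\]
and $\Loc$ annihilates it by the definition of $p$. Thus
$|\Loc\E_{j+1}K'|_{j+1}\le C_L\ep^{25/3}\le\ep_{j+1}^{33/4}$.
\end{proof}

\section{Critical point}

\subsection{The marginal couplings}

\begin{lemma}\label{lem:marginal}
In the marginal case, let $(V,K)\in\mathbb D_j$ with $j<J$. Put
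$\bb_j=(n+8)\sum_y(G_j^2-G_{j+1}^2)(y)$. Then
\[
g'=g_j-\bb_jg_j^2+O_L(\Omega^5\tg_j^{2+1/16}),\qquad
|a'_\alpha-a_{\alpha,j}|\le C_L\tg_j^2\quad(|\alpha|=2).
\]
Moreover, $\sum_{i<j}\bb_i=\bb j/\sqrt{\det M}+O_L(1)$ for all finite $j\le J$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:step}, the contribution of $K$ fits within these errors when $g$ is
small. By Wick's theorem,
\[
\E_{j+1}\Sigma_x=\frac12\sum_y\sum_{k=1}^4\frac1{k!}
\big\langle D^kV^0_x,\ (G_j^{\otimes k}-G_{j+1}^{\otimes k})D^kV^0_y\big\rangle .
\]
The term $k=1$ contains $\Gamma_j$ applied to the gradient of $\sum_yV^0_y$. This vanishes for
constant $\vp$, and its linear part vanishes for $\vp$ of degree at most $2$, by
Proposition~\ref{prop:frd}(i). So $\Loc$ annihilates this term. Up to constants, three terms
remain.
\begin{itemize}
\item Two quartic vertices, $k=2$. This term is quartic. On a constant field $y$ the Hessian of
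a vertex is $g_j(|y|^2+2yy^{T})$, whose square has trace $(n+8)g_j^2|y|^4$. So the term contributes
$\frac14\bb_jg_j^2$ to $v$.
\item One quartic and one quadratic vertex, $k=2$. This term has the form
$\sum_yq(x-y)\,\vp_y\cdot\vp_y$ with $q$ finitely supported. Its symbol is constant on $k'=-k$. The
quadratic part of $\bar p$ is the Taylor polynomial of the symbol on $k'=-k$, so only $a_0$ changes.
\item Two quartic vertices, $k=3$. This term is a multiple of
$g_j^2\sum_y(G_j^3-G_{j+1}^3)(x-y)\,\vp_x\cdot\vp_y$. The kernel is $O_L(L^{-6j})$ with range
$L^{j+1}$, so its second moments are $O_L(1)$.
\end{itemize}
This proves the first two claims.

By Parseval's identity, $\sum_{i<j}\bb_i=(n+8)(2\pi)^{-4}\int(\hat G_1^2-\hat G_j^2)$. By
\eqref{eq:var} and the finite range property,
$0\le\hat G_1-\hat G_j\le\|w_j\|_{\ell^1}\le C_LL^{2j}$. So the region $|p|\le L^{-j}$ contributes
$O_L(1)$. On $|p|>L^{-j}$, the integral of $\hat G_j^2$ is $O_L(1)$. There $m^2\le L^{-2j}$ gives
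$(2\pi)^{-4}\int\cL^{-2}=j\log L/(8\pi^2\sqrt{\det M})+O(1)$.
\end{proof}

\subsection{Fixed point argument}

A \emph{flow} is a sequence $(V_j,K_j)\in\mathbb D_j$, $j\ge1$, with $g_1=g$, $K_1=0$ and
$(V_{j+1},K_{j+1})=(V_j',K_j')$, where $\cL$ is defined with $a=a_1$.

\begin{proposition}\label{prop:flow}
A flow exists for each $m^2=L^{-2\beta k}$, $k<\infty$. Along a subsequence, the initial couplings
converge to those of a flow with $m=0$.
\end{proposition}

\begin{proof}
Let $\mathcal A=\prod_{j,\alpha}[-\bar a_{\alpha,j},\bar a_{\alpha,j}]$, which is convex and compact in
the product topology. Given $(a_j)\in\mathcal A$, define $\cL$ by $a_1$, and note that $a_1=O(g)$. Define
$g_j$ and $K_j$ recursively. Apply the RG map to $(g_j,a_j,K_j)$, set $g_{j+1}=g'$ and $K_{j+1}=K'$,
and record $s_j=a'-a_j$. The next step uses the prescribed $a_{j+1}$ in place of $a'$.

By Proposition~\ref{prop:step}, the recursion stays in the domains as long as
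$g_j/\tg_j\in[\frac12,2]$. We check this by induction. In the marginal case with $j\le J$,
Lemma~\ref{lem:marginal} gives
\begin{equation}\label{eq:ginv}
\frac1{g_j}=\frac1g+\frac{\bb j}{\sqrt{\det M}}+O_L\Big(1+\Omega^5\sum_{i<j}\tg_i^{1/16}\Big).
\end{equation}
So $g_j/\tg_j\in[\frac23,\frac32]$ for small $g$. For $j\ge J$, in all cases, the increments
\eqref{eq:incr} of $g_j$ decay geometrically and sum to $O_L(\Omega^4\tg_J^2)$. This closes the induction.

Define $\Psi(a)_j=-\sum_{i\ge j}s_i$. We claim that $\Psi$ maps $\mathcal A$ to itself. We have
$\bar a_{\alpha,j+1}\le\frac12\bar a_{\alpha,j}$, except in the marginal case with $|\alpha|=2$ and $j<J$.
Outside that exception, \eqref{eq:incr} gives $\sum_{i\ge j}|s_{\alpha,i}|\le\frac12\bar a_{\alpha,j}$. In
the exceptional case $\bar a_{\alpha,j}=\Omega^2\tg_j$. The terms $i\ge J$ again sum to at most
$\frac12\bar a_{\alpha,j}$. By Lemma~\ref{lem:marginal}, the others sum to at most
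$C_L\sum_{j\le i<J}\tg_i^2\le C_L\tg_j$. As $C_L$ does not depend on $\Omega$, the claim follows for
large $\Omega$.

Each $s_j$ is obtained from $a_1,\dots,a_j$ by finitely many sums, products, Cauchy integrals and
uniformly integrable Gaussian integrals. So it is continuous. The series for $\Psi(a)_j$ converges
uniformly, so $\Psi$ is continuous. By the Schauder--Tychonoff theorem, a continuous self-map of a
nonempty compact convex subset of a locally convex Hausdorff space has a fixed point. At a fixed point
of $\Psi$ we have $a_{j+1}=a_j+s_j=a'$, which is a flow.

Now let $k\to\infty$. By a diagonal argument, all $a_j$ and $\Gamma_j(x)$ converge along a subsequence.
The bounds in Proposition~\ref{prop:frd} are uniform, so the limiting $\Gamma_j$ have properties (i) and
(ii) for $m=0$, and the $G_j(x)$ converge. For fixed $j$, the domain $\mathbb D_j$ has $h_j,\ep_j,\tg_j$
independent of $k\ge j$. The same continuity then shows that the limit is a flow.
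\end{proof}

Let $m_k^2$ be this subsequence of masses. Define $\nu_k$ and $\nu_c$ by \eqref{eq:nu} for the corresponding
flows and for their limit. Then $\nu_k\to\nu_c=O(g)$. For the massless flow, the proof shows that
\begin{equation}\label{eq:gasym}
g_j\sim\frac{\sqrt{\det M}}{\bb j}\quad\text{(marginal case)},\qquad
g_j\to g_\infty=g(1+O(g))\quad\text{(otherwise)}.
\end{equation}
Along each of these flows, \eqref{eq:step} and Proposition~\ref{prop:step} give \eqref{eq:gas} and
\eqref{eq:domain} on every torus with $N>j$.

\section{Scaling limits}\label{sec:scaling}

Let $j=N-1$ and $\Lambda=\Lambda_N$. Then $\Lambda$ has only $L^d$ blocks, so \eqref{eq:gas} has $O_L(1)$
terms. By Lemma~\ref{lem:reg}(i), for real fields and constant $y$,
\begin{equation}\label{eq:last}
|Z_j-e^{-V_j(\Lambda)}|\le C_L\ep_j^2W_j(\Lambda),\quad
Z_j\le C_LW_j(\Lambda),\quad
W_j(\Lambda,y+\psi)\le e^{-\frac12|y/h_j|^2+C_L\|\psi\|_{j,\Lambda}^2}.
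\end{equation}
Put $h'_N=(g_jL^{dN})^{-1/4}$, which is comparable to $h_j$. Let $u_N$ be deterministic real fields with
$\|u_N\|_{j,\Lambda}\to0$. Since $\ep_j\to0$, stability, \eqref{eq:last} and Lemma~\ref{lem:gauss} give, for
$v\in\R^n$,
\begin{equation}\label{eq:dct}
\E Z_j(h'_Nv+\xi+u_N)\to e^{-|v|^4/4},\qquad
\E Z_j(h'_Nv+\xi+u_N)=O(e^{-|v|^2/C_L}).
\end{equation}

For smooth $f$, $\hat f_N(p)$ decays faster than any power of $L^N|p|$, and
$\hat f_N(L^{-N}k)\to\hat f(k)$ for $k\in2\pi\Z^d$. Also $L^{-dN}/\cL(p)\lesssim\ell_N^2$ for nonzero momenta.
Therefore
\begin{equation}\label{eq:shift}
\|\cL^{-1}f_N^\perp\|_{j,\Lambda}=O(\ell_N^2/h_N),\qquad
(f_N,\cL^{-1}f_N^\perp)=L^{-dN}\sum_{p\ne0}\frac{|\hat f_N(p)|^2}{\cL(p)}=O(\ell_N^2).
\end{equation}
Recall that $\ell_N/h_N\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:WN}]
Take $m=m_k$, so that $\ell_N\sim\mathsf a_N/m$. Apply \eqref{eq:mgf1} to $f_N/\mathsf a_N$, with
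$y=\mathsf a_Nv$. By \eqref{eq:shift} the shift tends to $0$ in norm, and the prefactor tends to
$\exp((f^\perp,f^\perp)/2m^2)$. By \eqref{eq:dct}, the expectations of $Z_j$ are uniformly bounded and tend
to $1$ for each $v$. The remaining Gaussian integral in $v$ gives $\exp(|\int f|^2/2m^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NG}]
Take $m=0$, so that $\ell_N=\mathsf c_N$. Apply \eqref{eq:mgf1} to $f_N^\perp/\mathsf c_N$. The ratio of integrals
tends to $1$, by \eqref{eq:dct} and \eqref{eq:shift}. The exponent in the prefactor tends to
$\frac12\sum_{k\ne0}|\hat f(k)|^2/\cL_\infty(k)$, where $\cL_\infty(k)=|k|^{2\beta}$ if $\eta>0$ and
$\cL_\infty(k)=k\cdot Mk$ if $\eta=0$.

The model is invariant under permutations and reflections of the coordinates, and hence so is this limit.
Thus, when $\eta=0$, $M$ is a multiple $z=1+O(g)$ of the identity. Put $z=1$ when $\eta>0$. This proves (ii)
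with $c_1=\gamma/z$.

By \eqref{eq:gasym}, $(h'_N/\mathsf b_N)^2\to c_2$. Here $c_2=\sqrt{\bb}/z$ in the marginal case and
$c_2=(g/g_\infty)^{1/2}$ otherwise, which are the values in Theorem~\ref{thm:plateau}. Apply \eqref{eq:mgf1} to
$f_N/\mathsf b_N$, with $y=h'_Nv$. By \eqref{eq:shift} the shift tends to $0$ and the prefactor to $1$. Now (i)
follows from \eqref{eq:dct} by dominated convergence.
\end{proof}

\section{Stability of the observable flow}\label{sec:obs}

From now on $m=0$. Fix $o=0$ and $x\in\Z^d$. Choose the partitions so that, for every $j\ge1$, both points are at
distance at least $L^j/5$ from the complements of their $j$-blocks. This is possible: at each scale and in each
coordinate there are $L$ possible offsets, and each point excludes at most $2L/5+2$ of them. Let $j_*\ge1$ be the
first scale at which $o$ and $x$ share a block. Then $L^{j_*}$ and $1+|x|$ agree up to a factor $C_L$. In this
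section $b$ and $B$ are the blocks containing $o$.

Let $\sigma,\tau$ be commuting variables with $\sigma^2=\tau^2=0$. Put $\Gamma^o=\Gamma_j(\cdot-o)\mathbf e_1$, define
$\Gamma^x$ likewise, and let $\psi_j=\sigma\Gamma^o+\tau\Gamma^x$. We define
\[
\mathcal K_j=K_j+\sigma K_j^o+\tau K_j^x+\sigma\tau K_j^{ox},\qquad\mathcal K_1=0,
\]
by \eqref{eq:Kprime} and \eqref{eq:pieces}. We keep the potentials of the flow and make the replacements
\[
K\to\mathcal K_j,\qquad\zeta\to\zeta+\psi_j,\qquad P_y\to P_y-\sigma\tau\,r_j1_{y=o},
\qquad\text{where }r_j=\E K_j^{ox}(b,\zeta).
\]
Let $q_j=\sum_{i<j}r_i$. By the argument for \eqref{eq:step}, the gas \eqref{eq:gas} with activity $\mathcal K_j$ is
\begin{equation}\label{eq:obsgas}
Z_j+\sigma Z_j^o+\tau Z_j^x+\sigma\tau Z_j^{ox}=e^{-\sigma\tau q_j}Z_j\Big(\vp+\sum_{i<j}\psi_i\Big).
\end{equation}

The symmetry $(\vp,\sigma,\tau)\to-(\vp,\sigma,\tau)$ shows that $K^o,K^x$ are odd and $K^{ox}$ is even. Next,
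$K_j^o(X)=0$ unless $o\in X$. Indeed, by induction, a piece that depends on $\sigma$ has a core block within
$L^{j+1}/50$ of $o$. Every dominating set then has a block within $L^{j+1}/10$ of $o$, and that block lies in $B$. In the
same way, $K_j^{ox}(X)=0$ unless $o,x\in X$. Hence $r_j=0$ for $j<j_*$, and $r_j$ is the same on all tori with $N>j$ that
contain $x$.

Take $\vartheta=\theta$ in the norms. Let $\kappa_j$ be the supremum of $\|K_j^o\|_{j,1}$ and $\|K^x_j\|_{j,1}$ over all tori
with $N>j$. Let $\kappa_j^{ox}=\|K_j^{ox}\|_{j,2}$ on a given torus containing $x$.

\begin{proposition}\label{prop:obs}
There is $C_0\ge2$, independent of $L$, such that uniformly in $x$ and $N$,
\[
\kappa_j\le C_Lh_j\ep_j^2,\qquad
\kappa_j^{ox}\le C_LC_0^{(j-j_*)_+}h_j^2\,\ep_{j\wedge j_*}^2,\qquad
\sum_j|r_j|\le C_L\ep_{j_*}^2\ell_{j_*}^2 .
\]
\end{proposition}

\begin{proof}
Let $F^o,F^x,F^{ox}$ be the coefficients of $\sigma,\tau,\sigma\tau$ in the piece functions. The constant coefficient is
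$F=\cO(\ep)$. By \eqref{eq:var}, $\|\Gamma^o\|_{j,\Lambda}\le C_Lh\theta^2$.

\emph{One observable.}
The functions $K(X)$ and $e^{-V(b')}$ are even, so their first derivatives vanish at $0$. Cauchy's estimate and
\eqref{eq:room} therefore give
\[
F^o(X)=K^o(X,\vp+\zeta)+\cO\big((\ep\kappa_j+h\theta^2)\omega\big),\qquad F^o([b'])=\cO(h\theta^2\omega).
\]
We have $K_{j+1}^o=\sum_r\mathcal T_r(F^o,F,\dots,F)/(r-1)!$. By Lemma~\ref{lem:multi}, up to an error of norm
$O_L(\ep^{1/3}\kappa_j+h\theta^2)$, this is supported on $B$ and equals
\begin{equation}\label{eq:omain}
e^{-V'(B^+\setminus b^+)}\bar K^o(\vp),\qquad\bar K^o(\vp)=\E K_j^o(b,\vp+\zeta).
\end{equation}

To control the linear part of $\bar K^o$, consider the torus $\Lambda_{j+1}$. The function $Z_j$ is invariant under all
translations, so its gradient at a constant field $y$ is constant. Since $\sum_{x'}w_j(x')=0$, \eqref{eq:obsgas} gives
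$Z_j^o(y)=0$. For complex $|y|\le h/2$, the polymer expansion of this identity reads
\[
0=e^{-V_j(\Lambda\setminus b^+,y)}K_j^o(b,y)+O_L\big((A^{-1}+\ep^2)\kappa_j\big).
\]
Here $|V_j(\Lambda\setminus b^+,y)|\le C_L$, so $|K_j^o(b,y)|\le C_L\ep^{1/3}\kappa_j$. Also
$D\bar K^o(0)=DK_j^o(b,0)+O(\theta\kappa_j)$. Thus $D\bar K^o(0)$ has norm $O_L(\ep^{1/3}\kappa_j)$ on constant fields.

By \eqref{eq:taylor}, the value of $D\bar K^o(0)$ on $\vp-\vp^{[0]}$ is at most $C\kappa_jL^{-d/4-1}t'$. The rest of the odd
function $\bar K^o$ is at most $C\kappa_jt^3e^{Ct^2}$, as in the proof of Lemma~\ref{lem:contract}, and
$t^3\lesssim L^{-d/4-1}t'^3$. Applying Lemma~\ref{lem:reg}(iii) to \eqref{eq:omain}, we find
\[
\kappa_{j+1}\le(CL^{-d/4-1}+C_L\ep^{1/3})\kappa_j+C_Lh_j\ep_j^2,
\]
the argument for $K^x$ being the same. By \eqref{eq:ratios}, the first bound follows by induction.

\emph{Two observables.}
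We have $|r_j|\lesssim\theta^2\kappa_j^{ox}$. The terms of $F^{ox}$ in which $\Gamma^o$ or $\Gamma^x$ appears are
$\cO(\kappa_jh\theta^2+h^2\theta^4)$, by Cauchy's estimate. Since $\theta\le\omega$, it follows that, up to
$\cO((\ep\kappa_j^{ox}+h^2\ep^2)\omega^2)$,
\[
F^{ox}(X)=K^{ox}(X,\vp+\zeta),\qquad F^{ox}([b'])=-1_{b'=b}\,r_je^{-V'(b)} .
\]
By Lemma~\ref{lem:multi}, the terms of $K^{ox}_{j+1}$ that contain both $F^o$ and $F^x$ have norm $O_L(Ah^2\ep^4)$. By the same
lemma, up to $O_L(\ep^{1/3}\kappa_j^{ox}+h^2\ep^2)$, $K_{j+1}^{ox}$ is supported on $B$ and equals
\[
e^{-V'(B^+\setminus b^+)}\Big[\big(\E K_j^{ox}(b,\vp+\zeta)-r_j\big)+r_j\big(1-e^{-V'(b^+)}\big)\Big].
\]
This vanishes for $j<j_*$. The first term in the bracket is even and vanishes at $0$, so it is at most
$C\kappa_j^{ox}t^2e^{Ct^2}$. The second is at most
$C_L\kappa_j^{ox}\theta^2(\ep+t)^4e^{Ct^2}\le C_L\ep^2\kappa_j^{ox}(\theta+t)^2e^{2Ct^2}$. By Lemma~\ref{lem:reg}(iii),
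\[
\kappa_{j+1}^{ox}\le\big(CL^{-d/2}1_{j\ge j_*}+C_L\ep^{1/3}\big)\kappa_j^{ox}+C_Lh_j^2\ep_j^2 .
\]
With \eqref{eq:ratios}, this gives the second bound. Then $|r_j|\le C_LC_0^{j-j_*}\ell_j^2\ep_{j_*}^2$ for $j\ge j_*$. Since
$\ell_{j+1}^2\le L^{-2}\ell_j^2$, the third bound follows.
\end{proof}

\section{Plateau}

\begin{proof}[Proof of Theorems~\ref{thm:2pt} and~\ref{thm:plateau}]
Let $j=N-1$. Take the coefficient of $\sigma\tau$ in \eqref{eq:mgf2}, with $f=(\sigma\delta_o+\tau\delta_x)\mathbf e_1$. By
\eqref{eq:obsgas},
\[
\langle\vp_o^{(1)}\vp_x^{(1)}\rangle_{g,\nu_c,N}=w_j(x)+q_j+
\frac{\sm\big[\vp_o^{(1)}\vp_x^{(1)}Z_j+\vp_o^{(1)}Z_j^x+\vp_x^{(1)}Z_j^o+Z_j^{ox}\big]}{\sm[Z_j]} .
\]
Substitute $y=h'_Nv$ and argue as for \eqref{eq:dct}. Uniformly in $x$, the first term of the ratio is
$(h_N')^2(\E|Y|^2/n+o(1))$. As in \eqref{eq:last},
\[
|Z_j^o|+|Z_j^x|\le C_L\kappa_jW_j(\Lambda),\qquad|Z_j^{ox}|\le C_L(\kappa_j^{ox}+\kappa_j^2)W_j(\Lambda).
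\]
Also $w_j(x)=G_1(x)+O_L(\ell_j^2)$ by \eqref{eq:var}. Hence, as $N\to\infty$ and uniformly in $x\in\Lambda_N$,
\begin{equation}\label{eq:2pt}
\langle\vp_o^{(1)}\vp_x^{(1)}\rangle_{g,\nu_c,N}
=G_1(x)+q_{N-1}+c_2\frac{\E|Y|^2}{n}\mathsf b_N^2(1+o(1))+O(\kappa_{N-1}^{ox}).
\end{equation}

For fixed $x$, Proposition~\ref{prop:obs} shows that $q_{N-1}$ converges and $\kappa^{ox}_{N-1}\to0$. So
$\mathbb C_x=G_1(x)+q_\infty$ exists. As $|x|\to\infty$, we have $\ep_{j_*}\to0$, and $\ell_{j_*}^2$ is comparable to
$|x|^{-(d-2\beta)}$. Thus $\sup_j|q_j|=o(|x|^{-(d-2\beta)})$. Theorem~\ref{thm:2pt} now follows from Lemma~\ref{lem:green}, with
$c_1=\gamma/z$.

For Theorem~\ref{thm:plateau}, note that $|x|\to\infty$ forces $N\to\infty$. By \eqref{eq:2pt} it suffices to show that
$\kappa_{N-1}^{ox}=o(h_N^2+\ell_{j_*}^2)$. Let $k=N-1-j_*$, and use Proposition~\ref{prop:obs} in three cases.
\begin{itemize}
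\item If $k\le0$, then $\kappa_{N-1}^{ox}=O(\ep_N^2h_N^2)$.
\item If $k>0$ and $C_0^k\le1/\ep_{j_*}$, then $\kappa_{N-1}^{ox}=O(\ep_{j_*}h_N^2)$.
\item Suppose that $C_0^k>1/\ep_{j_*}$. By \eqref{eq:scales}, $\ep_j^s=O(\theta_j)$ for
$s=\max\{1,(\frac d4-\beta)/\delta\}$. For $L\ge C_0^{2s}$ we get $L^{-k}\le\ep_{j_*}^{2s}=O(\theta_{j_*}^2)$. So
$C_0^kh_{N-1}^2\le L^{-k}h_{j_*}^2=O(\ell_{j_*}^2)$, and $\kappa_{N-1}^{ox}=O(\ep_{j_*}^2\ell_{j_*}^2)$.\qedhere
\end{itemize}
\end{proof}

\section{Covariance decomposition}\label{sec:frd}

\begin{proof}[Proof of Proposition~\ref{prop:frd}]
Say that a function $F$ on $[-\pi,\pi]^d\setminus\{0\}$ has an \emph{expansion with constant $\kappa$} if
$F=\sum_{r\ge0}F_r$, where $F_r\ge0$ is an even trigonometric polynomial of degree at most $r$, and
\[
\sum_r(1+r|p|)^{6d}F_r(p)\le\kappa F(p).
\]
Positive mixtures preserve the constant. Under products the constants multiply, because
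$1+(r+r')|p|\le(1+r|p|)(1+r'|p|)$. A nonnegative even trigonometric polynomial of degree at most $d$ has a one-term expansion,
with $r=d$ and constant $C$.

We first expand $1/(\lambda+s)$ for $s\ge0$. Write $u=(\lambda+s)/(4d+s)=\sin^2\phi$, so that $u\ge\lambda/4d\ge c|p|^2$. Put
\[
R_i=\prod_{l=0}^{i-1}\cos^{12d}(2^l\phi)=\Big(\frac{\sin2^i\phi}{2^i\sin\phi}\Big)^{12d}\le C(2^i|p|)^{-12d}.
\]
Each $R_i$ is a polynomial in $u$ of degree at most $6d\,2^i$ that equals $1$ at $u=0$. The sequence decreases from $R_0=1$ to
$0$. So $1/u=\sum_i(R_i-R_{i+1})/u$ is a sum of nonnegative polynomials. Moreover,
$\sum_i(1+12d\,2^i|p|)^{6d}(R_i-R_{i+1})\le C$, since the terms with $2^i|p|\le1$ telescope and the others decay geometrically.
Hence $1/(\lambda+s)$ has an expansion with a constant independent of $s$.

For $\delta_0>0$, the function $z^\beta+m^2+\delta_0z$ is a complete Bernstein function. The reciprocal of a nonzero complete
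Bernstein function is a Stieltjes function \cite[Theorem~7.3]{SSV}. Ours vanishes at infinity, so for some positive measure $\mu$,
\begin{equation}\label{eq:stieltjes}
\frac1{z^\beta+m^2+\delta_0z}=\int_{[0,\infty)}\frac{\mu(ds)}{z+s}\qquad(z>0).
\end{equation}
Put $\cL_0=\lambda^\beta+m^2+\delta_0\lambda$. Then $1/\cL_0$ has an expansion with a constant independent of $\delta_0$ and $m$.

If $a$ is small enough in terms of $\delta_0$, the trigonometric polynomial $E=\cL_0-\cL$ satisfies
$0\le E\le2\delta_0\lambda\le8d\delta_0\cL_0$. Write
\[
\frac1{\cL}=\lambda^2\cdot\frac1\lambda\cdot\frac1\lambda\sum_{k\ge0}E^k\cL_0^{-k-1},
\]
and expand each factor. The $k$-th term has an expansion with constant $C^{k+1}$, and its size is at most $(8d\delta_0)^k/\cL_0$. So
for small $\delta_0$, $1/\cL$ has an expansion $\sum F_r$ with constant $C$. Each $F_r$ is divisible by $\lambda^2$ and is a polynomial
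in $a$.

Let $\hat\Gamma_1$ be the sum of the $F_r$ with $r\le L^2/100$. For $j\ge2$, let $\hat\Gamma_j$ be the sum over
$L^j/100<r\le L^{j+1}/100$. Property (i) follows from the degree and from the factor $\lambda^2$. Property (ii) follows from the
inequality that defines an expansion, since $\cL(p)\ge c(|p|^{2\beta}+m^2)$.
\end{proof}

\appendix
\section{Green's function asymptotics}

\begin{lemma}\label{lem:green}
For the massless flow, with $z$ as in Section~\ref{sec:scaling}, $G_1(x)\sim(\gamma/z)|x|^{-(d-2\beta)}$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth cutoff, equal to $1$ near $0$ and supported in $|p|<1$. Write $1/\cL=z^{-1}\chi|p|^{-2\beta}+u$. Then $u$ is
periodic and smooth away from $0$, and its derivatives of order $k$ are $O(|p|^{-2\beta+\varepsilon-k})$. Here $\varepsilon=\eta$ if
$\eta>0$, and $\varepsilon=1$ if $\eta=0$. A dyadic partition of unity and integration by parts bound the inverse transform of $u$ by
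\[
C\sum_{i\ge0}2^{-i(d-2\beta+\varepsilon)}(1+2^{-i}|x|)^{-2d}=O(|x|^{-(d-2\beta+\varepsilon)}).
\]
On $\R^d$, the inverse transform of $|p|^{-2\beta}$ is $\gamma|x|^{-(d-2\beta)}$ \cite[Chapter~V]{Ste}. That of
$(1-\chi)|p|^{-2\beta}$ decays faster than any power of $|x|$.
\end{proof}

\end{document}
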